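# Spontaneous symmetry breaking in triangular atom arrays at all lattice spacings below two thirds of a wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frustration-induced spontaneous symmetry breaking in an illuminated triangular atom array has been predicted for lattice spacings $a\lesssim0.18\lambda$. We show that an additional light shift on the frustrated sublattice extends it to every $a<2\lambda/3$. The frustrated atoms then act as a dark resonator, while their far-detuned neighbors supply parametric gain. Starting from the full semiclassical equations of the infinite lattice, we find all three-sublattice steady states at weak driving and give the threshold and order parameter in closed form. The two broken states have opposite chirality and exist at arbitrarily low intensity. We prove that they are stable against perturbations of every wavevector and polarization. The range of spacings is optimal: for $2\lambda/3<a\le\lambda$, no bounded periodic pattern of level shifts gives more than one steady state of that period at sufficiently low intensity. We also trace the earlier limit of $0.18\lambda$ to the point where a collective line shift falls to $\sqrt3$ linewidths.

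## I. Introduction

Spontaneous symmetry breaking (SSB) occurs when a system settles into one of several equivalent states, none of which has the symmetry of its equations of motion. Geometric frustration is a common source of such states. Antiferromagnetically coupled planar spins on a triangular lattice, for example, must choose between two chiralities, as has been observed with ultracold gases [1].

In optics, SSB is familiar from counterpropagating waves in Kerr resonators [2]. It can also populate a bound state in the continuum, a mode that symmetry decouples from the incident light [3,4].

Planar atom arrays [5,6] combine dark modes with the saturation of individual atoms, and level shifts give access to those modes [7,8]. Semiclassical studies predict phase transitions, bistability and patterns in dense arrays [9–11]. For square arrays, Zhang *et al.* [12] found bistability up to $a\simeq0.27\lambda$, and otherwise only in narrow windows near Bragg resonances. Scarlatella and Cooper [13] showed that weak light generates pairs of dark excitations parametrically, and studied the resulting homogeneous quantum state of a chain.

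The closest work is that of Parmee, Ballantine and Ruostekoski [14]. Using simulations and a few-mode model, they found frustration-induced SSB of the out-of-plane dipoles in a triangular array. For $a\gtrsim0.18\lambda$ they found none, at any detuning, intensity or level-shift strength. Their infinite-lattice model retains three modes, so it does not address perturbations at other wavevectors.

In this paper, we remove this restriction on the spacing. We keep the lattice, transition, illumination and Zeeman pattern of Ref. [14], and break the same symmetry. The one new ingredient is a light shift of the sublattice whose out-of-plane dipole vanishes by frustration. We prove that stable SSB then occurs at arbitrarily low intensity for every $a<2\lambda/3$, and that this is impossible in subwavelength lattices with $a>2\lambda/3$.

Exciting a dark mode by SSB, and the type of amplitude equation that describes it, are known from Kerr systems [3,4]. The new results are the mechanism that frees the gain from the atomic density, the stability over the entire Brillouin zone, and the sharp limit on the spacing. All results are analytic and concern the semiclassical model.

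## II. Model

### A. Atoms and light fields

The atoms form an infinite triangular lattice in the $yz$ plane, with spacing $a$ and area $\mathcal A=\sqrt3a^2/2$ per atom. It consists of three triangular sublattices $j=1,2,3$ of spacing $s=\sqrt3a$. A normally incident, $y$-polarized plane wave with wavenumber $k=2\pi/\lambda$ and Rabi frequency $\mathcal R$ drives a $J=0\to J'=1$ transition of linewidth $\gamma$.

Each atom is described by its three optical coherences $\mathbf b$ and the $3\times3$ excited-state block $n$ of its density matrix. In vector form, the equations of Ref. [14] are

$$
\dot{\mathbf b}=iD\mathbf b+iZ\mathbf R,\qquad 
\dot n=i[W,n]-2\gamma n+(i\mathbf R\mathbf b^\dagger+{\rm H.c.}),\tag{1}
$$

$$
\mathbf R(\mathbf r)=\mathcal R\,\hat{\mathbf e}_y+\frac{6\pi\gamma}{k^3}\sum_{\mathbf r'\ne\mathbf r}\mathsf G(\mathbf r-\mathbf r')\,\mathbf b(\mathbf r')+i\upsilon\,\mathbf b(\mathbf r).\tag{2}
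$$

Here $\mathsf G$ is the dipole radiation kernel, $Z=1-{\rm tr}\,n-n$, and $D=W+i\gamma$. The Hermitian matrix $W$ contains the laser detuning and the level shifts. The ideal lattice has $\upsilon=0$. We allow a residual linewidth $\upsilon\ge0$, like the one used in Ref. [14] to represent finite size.

In the basis $(i\hat{\mathbf e}_x,\hat{\mathbf e}_y,\hat{\mathbf e}_z)$ we take

$$
W_{1,3}=\begin{pmatrix}\Delta&\pm\alpha&0\\ \pm\alpha&\Delta&0\\0&0&\Delta\end{pmatrix},\qquad 
W_2=\begin{pmatrix}\Delta_2&0&0\\0&T&0\\0&0&T\end{pmatrix}.\tag{3}
$$

The terms $\pm\alpha$ are the Zeeman pattern of Ref. [14], where $\Delta_2=T=\Delta$. Our $W_2$ has the form of the scalar and tensor Stark shifts [15] of $x$-polarized light with nodes on sublattices 1 and 3.

The equations are invariant under the operation $\mathcal S$ that sends $\mathbf r\to-\mathbf r$ about a site of sublattice 2 and reverses all out-of-plane dipoles. It exchanges sublattices 1 and 3. The out-of-plane coherence $b_{2x}$ of sublattice 2 is odd under $\mathcal S$ and is our order parameter.

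### B. Low light intensity

At low light intensity, Bloch waves of the unshifted lattice are governed by the matrix [16,17]

$$
\mathcal H(\mathbf q)=\frac{3\pi\gamma}{k^3}\lim_{h\to0}\Big[\frac1{\mathcal A}\sum_{\mathbf g}F(\mathbf q+\mathbf g)e^{-h|\mathbf q+\mathbf g|^2}-{\rm Re}\!\int\!\frac{d^2p}{(2\pi)^2}F(\mathbf p)e^{-hp^2}\Big],\tag{4}
$$

which includes the single-atom term $i\gamma$. The $\mathbf g$ are reciprocal lattice vectors. The matrix $F$ has separate out-of-plane and in-plane blocks,

$$
F_{xx}=\frac{p^2}{\kappa},\qquad F_\parallel=\frac{k^2-\mathbf p\mathbf p^T}{\kappa},\tag{5}
$$

with $\kappa=\sqrt{p^2-k^2}$ for $p>k$ and $\kappa=-i\sqrt{k^2-p^2}$ for $p<k$. The sum diverges on the light cones $|\mathbf q+\mathbf g|=k$, and these wavevectors are excluded throughout.

For a matrix $X$ we write ${\rm Re}X=(X+X^\dagger)/2$ and ${\rm Im}X=(X-X^\dagger)/2i$. Then ${\rm Im}\,\mathcal H\ge0$. Moreover, $\mathcal H$ is smooth off the light cones, and ${\rm Re}\,\mathcal H$ is bounded below uniformly in $\mathbf q$ (Appendix A).

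The pattern (3) couples $\mathbf q$ to $\mathbf q\pm\mathbf K$, where $\mathbf K$ is a corner of the Brillouin zone and $|\mathbf K|=4\pi/3a$. Linear excitations are thus described by the $9\times9$ matrices $M_{\mathbf q}=W+\mathcal H_{\mathbf q}$, where

$$
(\mathcal H_{\mathbf q})_{jl}=\frac13\sum_{m=-1}^{1}e^{im\mathbf K\cdot(\mathbf r_j-\mathbf r_l)}\,\mathcal H(\mathbf q+m\mathbf K)\tag{6}
$$

and $\mathbf q$ lies in the first Brillouin zone of one sublattice. They satisfy $M_{-\mathbf q}=M_{\mathbf q}^T$.

## III. Low light intensity modes and band structure

In this section $a<2\lambda/3$, which is equivalent to $|\mathbf K|>k$. The symbols $c$ and $C$ denote positive constants independent of $\mathbf q$ and of the intensity.

### A. Out-of-plane band

Let $\delta(\mathbf q)={\rm Re}\,\mathcal H_{xx}(\mathbf q)$ be the out-of-plane line shift of any triangular lattice with spacing below $2\lambda/\sqrt3$. We prove in Appendix A that, for every $\mathbf q$ outside all its light cones,

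$$
\delta(\mathbf q)-\delta(0)\ \ge\ \frac{3\gamma}{2k^3}\sum_{\mathbf r\ne0}\frac{1-\cos\mathbf q\cdot\mathbf r}{r^3}.\tag{7}
$$

No guided out-of-plane mode is therefore resonant with the uniform one. The inequality applies both to the full lattice and to each sublattice.

By threefold symmetry, $\mathcal H(\pm\mathbf K)={\rm diag}(\delta_K,\delta_K',\delta_K')$, which is real. We write $\delta_\Gamma=\delta(0)$ and

$$
\tfrac13[\mathcal H(0)-\mathcal H(\mathbf K)]=\Omega={\rm diag}(\Omega_x,\Omega_y,\Omega_y).
$$

Here $\Omega_x$ is real and ${\rm Im}\,\Omega_y>0$. Keeping only nearest neighbors in Eq. (7) gives $\Omega_x\le-9\gamma/[2(ka)^3]$, so this coupling never vanishes.

### B. Three-sublattice modes

At $\mathbf q=0$, Eq. (6) gives $(M_0\mathbf b)_j=[W_j+\mathcal H(\mathbf K)]\mathbf b_j+\Omega\sum_l\mathbf b_l$. Define

$$
E_x=\Delta+\delta_K-\frac{\alpha^2}{\Delta+\delta_K'},\qquad E_y=\Delta+\delta_K'-\frac{\alpha^2}{\Delta+\delta_K}.
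$$

Substitution shows that for

$$
\Delta_2=\Delta_2^0\equiv-\delta_K-\frac{\Omega_xE_x}{E_x+2\Omega_x}\tag{8}
$$

the matrix $M_0$ has the real null vector

$$
\mathbf u_{1,3}=\frac{\Omega_x}{E_x+2\Omega_x}\Big(-1,\ \frac{\pm\alpha}{\Delta+\delta_K'},\ 0\Big),\qquad \mathbf u_2=(1,0,0).\tag{9}
$$

This mode is resonant, perfectly dark and odd under $\mathcal S$. From now on $M_{\mathbf q}$ is evaluated at $\Delta_2=\Delta_2^0$.

The linear response to the incident light is even under $\mathcal S$. It is $\mathbf b=\epsilon\mathbf v$, where

$$
\mathbf v_{1,3}=\frac1{E_y}\Big(\frac{\pm\alpha}{\Delta+\delta_K},\,-1,\,0\Big),\qquad \mathbf v_2=\Big(0,\,\frac{-1}{T+\delta_K'},\,0\Big),\tag{10}
$$

and $\mathcal R=\epsilon\{1+\Omega_y[2/E_y+1/(T+\delta'_K)]\}$. We choose the phase of the light so that $\epsilon>0$. The out-of-plane fields of sublattices 1 and 3 cancel on sublattice 2. Its out-of-plane level thus stays empty, although it is resonant.

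We work at large blue detuning, with

$$
\alpha=\Delta/2,\qquad T\ge\Delta^2/\gamma,\qquad \Delta\ge\Delta_*(a).\tag{11}
$$

Appendix B shows that, for a sufficiently large $\Delta_*(a)$, the kernel of $M_0$ is spanned by $\mathbf u$ and there is a $\tau>0$ such that

$$
{\rm Re}\,M_{\mathbf q}+\tau\,{\rm Im}\,M_{\mathbf q}\ \ge\ c\,|\mathbf q|^2\quad\text{for all }\mathbf q.\tag{12}
$$

In particular, every other dark mode lies below the laser frequency. No other pair of dark modes can then be resonant with two laser photons.

## IV. Spontaneous symmetry breaking

### A. Out-of-plane symmetry breaking

To cubic order, saturation adds the term

$$
\mathcal N(\mathbf b)=|\mathbf b|^2D\mathbf b+(\mathbf b^\dagger D\mathbf b)\mathbf b\tag{13}
$$

to the steady-state equation of each atom. We show in Appendix C that at weak driving every three-sublattice steady state has the form $\mathbf b=\epsilon(\mathbf v+V\mathbf u)+O(\epsilon^3)$. In the limit $\epsilon\to0$, the amplitude $V$ obeys

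$$
(\zeta+\beta|V|^2)V+\eta V^*=0,\qquad 
\zeta=\mu+\frac{\Delta_2-\Delta_2^0+i\upsilon|\mathbf u|^2}{\epsilon^2}.\tag{14}
$$

With $D_j$ evaluated at $\Delta_2^0$, the coefficients are

$$
\begin{aligned}
\eta&=2\sum_j(\mathbf u_j\cdot\mathbf v_j)(\mathbf u_j\cdot D_j\mathbf v_j),\qquad 
\beta=2\sum_j|\mathbf u_j|^2\,\mathbf u_j\cdot D_j\mathbf u_j,\\
\mu&=\eta+\sum_j\big(|\mathbf v_j|^2\,\mathbf u_j\cdot D_j\mathbf u_j+|\mathbf u_j|^2\,\mathbf v_j\cdot D_j\mathbf v_j\big).
\end{aligned}\tag{15}
$$

Here $|\eta|$ is the parametric gain, and ${\rm Im}\,\beta>0$. The loss caused by incoherent scattering is

$$
{\rm Im}\,\mu=2\gamma\sum_j\big[(\mathbf u_j\cdot\mathbf v_j)^2+|\mathbf u_j|^2|\mathbf v_j|^2\big].
$$

For large $\Delta$ we have $\mathbf u_1\simeq(2\Omega_x/3\Delta)(-2,1,0)$ and $\mathbf v_1\simeq(2/3\Delta)(1,-2,0)$. With relative errors $O(1/\Delta)$,

$$
\eta\simeq\frac{128\,\Omega_x^2}{27\Delta^3},\qquad 
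{\rm Im}\,\mu\simeq\frac{2624\,\gamma\,\Omega_x^2}{81\Delta^4}+\frac{2\gamma}{T^2}.\tag{16}
$$

Under the conditions (11), the gain falls as $\Delta^{-3}$ and the loss as $\Delta^{-4}$. Since $\Omega_x\neq0$, we can take $\Delta_*$ large enough that $|\eta|>{\rm Im}\,\mu$ at any given $a<2\lambda/3$.

We call a steady state *stable* if every eigenvalue $\Lambda$ of the linearized Eqs. (1), at every wavevector, satisfies ${\rm Re}\,\Lambda\le-c\epsilon^2$. This includes all polarizations, populations and excited-state coherences.

**Result 1.** *Let $0<a<2\lambda/3$, and fix level shifts obeying Eq. (11). Fix $\zeta$ with ${\rm Im}\,\zeta\ge{\rm Im}\,\mu$, which determines $\Delta_2$ and $\upsilon\ge0$ through Eq. (14). For all sufficiently small $\epsilon$ the following hold.*

*(a) If ${\rm Im}\,\zeta>|\eta|$, there is exactly one three-sublattice steady state. It is symmetric and stable.*

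*(b) If $|\zeta|<|\eta|$, there are exactly three. One is symmetric and unstable. The other two are exchanged by $\mathcal S$ and have $b_{2x}=\pm\epsilon V+O(\epsilon^3)$, where*

$$
|V|^2=\frac{\sqrt{w^2+|\beta|^2(|\eta|^2-|\zeta|^2)}-w}{|\beta|^2},\qquad 
\frac{V}{V^*}=\frac{-\eta}{\zeta+\beta|V|^2},\qquad w={\rm Re}(\zeta\beta^*).\tag{17}
$$

*(c) The two broken states are stable if*

$$
|\zeta|<{\rm Im}\,\zeta+2|V|^2\,{\rm Im}\,\beta .\tag{18}
$$

*The bound on $\epsilon$ is uniform for $\zeta$ in compact subsets of these regions.*

The proof is given in Appendices C and D.

Condition (18) holds automatically on the light-shifted resonance ${\rm Re}\,\zeta=0$, and hence also in a neighborhood of it. The ideal lattice has ${\rm Im}\,\zeta={\rm Im}\,\mu<|\eta|$. Setting $\Delta_2=\Delta_2^0-\epsilon^2{\rm Re}\,\mu$ therefore gives stable SSB at arbitrarily low intensity.

A small residual linewidth introduces a threshold. Along the resonance, the system passes from case (a) to case (b) at

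$$
\epsilon_c^2=\frac{\upsilon|\mathbf u|^2}{|\eta|-{\rm Im}\,\mu},\tag{19}
$$

up to a relative correction that vanishes as $\upsilon\to0$. For large $\Delta$ this corresponds to the intensity $I_c/I_{\rm sat}=2|\mathcal R_c|^2/\gamma^2\simeq27\upsilon\Delta^3/(64\gamma^2\Omega_x^2)$. Equation (17) describes a continuous transition, with

$$
\epsilon^2|V|^2\simeq\frac{|\eta|-{\rm Im}\,\mu}{{\rm Im}\,\beta}\,(\epsilon^2-\epsilon_c^2)
$$

just above threshold.

The broken states also have opposite chirality. Treating the out-of-plane coherences as planar spins [1,14], we find

$$
{\rm Im}(b_{1x}^*b_{2x}+b_{2x}^*b_{3x}+b_{3x}^*b_{1x})=\pm2\epsilon^2v_{1x}(1-u_{1x})\,{\rm Im}\,V+O(\epsilon^4).\tag{20}
$$

This is nonzero. A real $V\ne0$ would require $\zeta+\beta V^2+\eta=0$, whereas all three terms have positive imaginary parts.

### B. Limits on the lattice spacing

The same coefficients account for the limit found in Ref. [14]. With uniform detuning and small $\alpha$, the driven pattern is $(1,0,-1)\hat{\mathbf e}_x$ and the odd mode is $(1,-2,1)\hat{\mathbf e}_x$. Resonance forces $\Delta=-\delta_K$ on every atom, so Eq. (15) gives

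$$
\frac{|\eta|}{{\rm Im}\,\mu}=\frac{\sqrt{\delta_K^2+\gamma^2}}{2\gamma}.\tag{21}
$$

At weak excitation, the gain can then exceed the loss only if $|\delta_K|>\sqrt3\gamma$, the same numerical condition as for Kerr bistability [18]. The series in Appendix A shows that $\delta_K$ first falls to $\sqrt3\gamma$ at $a\simeq0.179\lambda$, in agreement with the reported $0.18\lambda$.

The shift of sublattice 2 removes this constraint. The resonance is set by $\Delta_2$, while the ratio of gain to loss is set independently by $\Delta$.

The limit $2\lambda/3$, in contrast, cannot be removed by level shifts.

**Result 2.** *Let $2\lambda/3<a\le\lambda$. Fix any periodic supercell whose reciprocal lattice avoids the light cones, and any bound $w_0$. There is an $\mathcal R_0>0$ with the following property. For $|\mathcal R|<\mathcal R_0$, $0\le\upsilon\le\gamma$, and all Hermitian level shifts of that period with $\|W\|\le w_0$, Eqs. (1) have at most one steady state of that period.*

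The proof is given in Appendix E. Beyond $2\lambda/3$, the only dark mode left is the uniform out-of-plane one, and its line shift is too small to give net gain.

Together, the two results show that $2\lambda/3$ is the exact boundary for periodic SSB at arbitrarily low intensity in subwavelength triangular arrays.

## V. Concluding remarks

Frustration leaves one sublattice of a driven triangular array without an out-of-plane dipole. Tuning that sublattice to resonance, while detuning the other two, turns the array into a parametric oscillator with a lossless mode. This raises the largest spacing for frustration-induced SSB from $0.18\lambda$ to $2\lambda/3$. It also yields broken states whose stability can be proved for the whole infinite lattice.

The price is a tensor light shift and a gain that decreases as $\Delta^{-3}$, so the residual linewidth must be small. We have shown that $\Delta_*(a)$ is finite but have not computed its optimal value. Edges and position fluctuations are represented only through the phenomenological linewidth $\upsilon$. As in Ref. [14], quantum correlations between atoms are neglected. They can be significant for weakly driven dark modes [13], and we make no claim about the full master equation.

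## Appendix A: Lattice sums

*Regularity.* Multiply $F$ by a smooth cutoff that vanishes for $p<2k$ and equals one for $p>3k$. The result is real, and its real-space kernel decays faster than any power. By Poisson summation, it contributes a smooth real function of $\mathbf q$ to Eq. (4).

The rest of Eq. (4) is a constant plus finitely many terms $F(\mathbf q+\mathbf g)$ with smooth nonnegative weights. The eigenvalues of ${\rm Re}F$ are nonnegative, except for the longitudinal eigenvalue $-\kappa$, which is bounded for $p<3k$. Hence ${\rm Re}\,\mathcal H\ge-C$.

*Proof of Eq. (7).* Let $\Theta_t(\mathbf q)=\sum_{\mathbf g}e^{-t|\mathbf q+\mathbf g|^2}$ for a triangular lattice $\{\mathbf g\}$ with shortest length $g_0$, and put $x=e^{-tg_0^2}$. We use two published results.

1. For every $t>0$, $\Theta_t$ is minimal at the centers $\mathbf K$ of the lattice triangles [19].
2. The cubic theta identity [20] states that $\Theta_t(0)^3=\Theta_t(\mathbf K)^3+B(x)^3$, where $B(x)=\prod_{n\ge1}(1-x^n)^3/(1-x^{3n})$.

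Since $0<B<1$, these imply $\Theta_t(0)\le\Theta_t(\mathbf K)+1$, and so

$$
\Theta_t(\mathbf q)\ge\Theta_t(0)-1\quad\text{for all }\mathbf q,\ t.\tag{A1}
$$

We have $F_{xx}(0)=0$, and for $p>k$,

$$
F_{xx}=p+\sum_{m\ge1}c_mk^{2m}p^{1-2m},\qquad c_m=4^{-m}\binom{2m}{m}.\tag{A2}
$$

Under the hypotheses of Eq. (7), this expansion applies to all $\mathbf q+\mathbf g$ and all $\mathbf g\ne0$.

Insert $p^{1-2m}=\Gamma(m-\frac12)^{-1}\int_0^\infty t^{m-3/2}e^{-tp^2}dt$. Each term with $m\ge1$ then contributes to $\delta(\mathbf q)-\delta(0)$ a positive multiple of

$$
\int_0^\infty t^{m-3/2}\,[\Theta_{t+h}(\mathbf q)-\Theta_{t+h}(0)+1]\,dt\ \ge\ 0 .
$$

The remaining term $p$ is the Fourier transform of $-1/(2\pi r^3)$. By Poisson summation it gives exactly the right side of Eq. (7).

*Line shifts.* Put $\ell=k/g_0=\sqrt3a/2\lambda$. Summing Eq. (A2) term by term gives

$$
\delta_\Gamma=\frac{3\sqrt3\,\gamma}{8\pi}\sum_{m\ge0}c_m\,S(2m-1)\,\ell^{2m-3}.\tag{A3}
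$$

Here $S(\sigma)$ is the analytic continuation of $\sum_{(i,j)\ne0}(i^2+ij+j^2)^{-\sigma/2}$. The subtraction in Eq. (4) removes only the divergences of the first two terms, because $\int_k^PF_{xx}\,p\,dp=P^3/3+k^2P/2+O(1/P)$ has no constant term. The standard values, from the factorization of $S$ into zeta and $L$ functions [21], are

$$
S(-1)=-0.2096,\quad S(1)=-4.213,\quad S(3)=11.03,\quad S(5)=6.762 .
$$

Every term of Eq. (A3) increases with $\ell$. The range $2\lambda/3\le a\le\lambda$ corresponds to $1/3\le\ell^2\le3/4$.

At the lower end, the first three terms sum to $-2.35$ and the rest are positive. At the upper end, the first three sum to $0.83$, and the rest are at most

$$
S(5)\,\ell^{-3}\big[(1-\ell^2)^{-1/2}-1-\ell^2/2-3\ell^4/8\big]<4.32 .
$$

Therefore

$$
-0.5\gamma<\delta_\Gamma<1.1\gamma\qquad(2\lambda/3\le a\le\lambda).\tag{A4}
$$

The points $\mathbf g$ and $\mathbf g\pm\mathbf K$ together form a triangular lattice that is finer by a factor $\sqrt3$. So $\delta_K$ follows from Eq. (A3) on multiplying each term by $(3^{m-1/2}-1)/2$:

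$$
\delta_K/\gamma=0.2067\,\big(0.0443\,\ell^{-3}-0.771\,\ell^{-1}+8.68\,\ell+15.4\,\ell^3+\dots\big).
$$

This equals $1.75$ at $a=0.178\lambda$ and $1.69$ at $a=0.180\lambda$.

## Appendix B: Isolation of the dark mode

We prove Eq. (12). In this appendix the constants are also independent of $\Delta$ and $T$.

Let $\mathbf e$ be the unit vector of the out-of-plane level of sublattice 2. Then $\mathbf e^T\mathcal H_{\mathbf q}\mathbf e=\delta_s(\mathbf q)+i\upsilon_s(\mathbf q)$ is the out-of-plane band of a triangular lattice with spacing $s<2\lambda/\sqrt3$. Define

$$
\phi(\mathbf q)=\delta_s(\mathbf q)-\delta_s(0)+\tau\upsilon_s(\mathbf q).
$$

If $q>k$, then $\mathbf q$ lies outside all light cones of that lattice, and Eq. (7) gives $\phi\ge cq^2$.

If $q<k$, the $\mathbf g=0$ term of Eq. (4) gives $\upsilon_s\ge\pi\gamma q^2/(k^4\mathcal A)$. Also $\delta_s(\mathbf q)-\delta_s(0)\ge-Cq^2$, because $\delta_s$ is even, smooth near the origin and bounded below. We can thus fix $\tau$ so that $\phi\ge c_1q^2$ in the whole zone, for some $c_1>0$.

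The left side of Eq. (12) is $N_{\mathbf q}=W+Q_{\mathbf q}$, where $Q_{\mathbf q}={\rm Re}\,\mathcal H_{\mathbf q}+\tau\,{\rm Im}\,\mathcal H_{\mathbf q}$. On $\mathbf e$, the matrix $W$ equals $\Delta_2^0=-\delta_s(0)+O(1/\Delta)$. On the orthogonal complement, $W\ge\Delta/2$. Fix $0<q_0<\min(k,|\mathbf K|-k)$.

*Case $q\ge q_0$.* The matrix $Q_{\mathbf q}$ is unbounded near the light cones, so we replace it by a smaller bounded matrix. By Eq. (6), it is unitarily equivalent to a direct sum of three $3\times3$ blocks, each bounded below by $-C$. Replace their in-plane parts by $-C$, and cap their $xx$ entries at a constant $C'$.

The element $\mathbf e^TQ_{\mathbf q}\mathbf e$ is the mean of the three $xx$ entries. After capping, it is either unchanged or at least $(C'-2C)/3$. For large $C'$ it therefore remains at least $\delta_s(0)+c_1q_0^2$.

The new matrix has a norm bounded by some $C''$. For $\boldsymbol\xi=\xi_0\mathbf e+\boldsymbol\xi'$ with $\boldsymbol\xi'\perp\mathbf e$, it follows that

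$$
\boldsymbol\xi^\dagger N_{\mathbf q}\boldsymbol\xi\ge[c_1q_0^2-O(1/\Delta)]\,|\xi_0|^2-2C''|\xi_0||\boldsymbol\xi'|+(\Delta/2-C'')|\boldsymbol\xi'|^2 .
$$

This exceeds $c|\boldsymbol\xi|^2$ for large $\Delta$.

*Case $q<q_0$.* Now $Q_{\mathbf q}$ is smooth and bounded. Let $N'_{\mathbf q}\ge\Delta/2-C$ be the block of $N_{\mathbf q}$ orthogonal to $\mathbf e$, and let $\mathbf f_{\mathbf q}$ be the off-diagonal column. The Schur complement is $\mathbf e^TN_{\mathbf q}\mathbf e-\psi(\mathbf q)$, with $\psi=\mathbf f_{\mathbf q}^\dagger (N'_{\mathbf q})^{-1}\mathbf f_{\mathbf q}$.

Since $M_0\mathbf u=0$ and ${\rm Im}M_0\ge0$, we have $N_0\mathbf u=0$. The Schur complement therefore vanishes at the origin, and so it equals $\phi(\mathbf q)-[\psi(\mathbf q)-\psi(0)]$.

The function $\psi$ is even, because $N_{-\mathbf q}=N_{\mathbf q}^T$, and its second derivatives are $O(1/\Delta)$. For large $\Delta$ the Schur complement is thus at least $c_1q^2/2$. Together with the bound on $N'_{\mathbf q}$, this proves Eq. (12).

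It also shows that the kernel of $N_0$ is spanned by $\mathbf u$. Any null vector of $M_0$ is a null vector of $N_0$, so the same holds for $M_0$.

## Appendix C: Steady states

*All steady states are small.* Consider any periodic steady state. Take the trace of the equation for $n$ and sum over one cell:

$$
\gamma\sum_j({\rm tr}\,n_j-|\mathbf b_j|^2)+{\rm Im}\,\mathbf b^\dagger(\mathcal H_0+i\upsilon)\mathbf b=-{\rm Im}\sum_j\mathcal R\,b_{jy}^* .
$$

Positivity of the density matrix gives $|\mathbf b_j|^2\le(1-{\rm tr}\,n_j)\,{\rm tr}\,n_j$. Hence

$$
\gamma\sum_j({\rm tr}\,n_j)^2\le|\mathcal R|\sum_j|\mathbf b_j|,\tag{C1}
$$

and every steady state tends to the ground state as $\mathcal R\to0$.

*Elimination of the populations.* In terms of $m=n-\mathbf b\mathbf b^\dagger$, Eqs. (1) and (2) are exactly

$$
-iZ^{-1}\dot{\mathbf b}=\mathcal R\hat{\mathbf e}_y+(W+\mathcal H+i\upsilon)\mathbf b+(Z^{-1}-1)D\mathbf b,\tag{C2}
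$$

$$
\dot m=i[W,m]-2\gamma m+[\,i(1-Z)\mathbf R\mathbf b^\dagger+{\rm H.c.}].\tag{C3}
$$

In a steady state, $\mathbf R=-Z^{-1}D\mathbf b$. By the implicit function theorem, Eq. (C3) then determines $m$ as a smooth function of small $\mathbf b$, with $m=O(|\mathbf b|^4)$. The last term of Eq. (C2) becomes $\mathcal N(\mathbf b)+O(|\mathbf b|^5)$.

*Reduction to one amplitude.* Write $\mathbf b=\epsilon\mathbf v+X\mathbf u+\mathbf b'$ with $\mathbf b'\perp\mathbf u$, and set $P=(\Delta_2-\Delta_2^0)\mathbf e\mathbf e^T+i\upsilon=O(\epsilon^2)$. The steady-state equation becomes

$$
M_0\mathbf b'+P\mathbf b+\mathcal N(\mathbf b)=O(|\mathbf b|^5).\tag{C4}
$$

We have $\mathbf u^TM_0=0$, and $M_0$ is invertible on $\mathbf u^\perp$. The components orthogonal to $\mathbf u$ therefore determine $\mathbf b'=O(\epsilon^2|\mathbf b|+|\mathbf b|^3)$ uniquely.

The component along $\mathbf u$ gives

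$$
|\beta||X|^3\le C(\epsilon|X|^2+\epsilon^2|X|+\epsilon^3+|X|^5).
$$

Since $X\to0$, this forces $X=\epsilon V$ with $V$ bounded.

Now insert $\mathbf b=\epsilon(\mathbf v+V\mathbf u)$ in $\mathbf u^T\mathcal N$. The products $\mathbf u_j\cdot\mathbf v_j$ and $\mathbf u_j\cdot D_j\mathbf v_j$ are opposite on sublattices 1 and 3 and vanish on sublattice 2. The terms even in $V$ thus cancel, leaving

$$
\mathbf u^T\mathcal N=\epsilon^3(\mu V+\eta V^*+\beta|V|^2V).
$$

After division by $\epsilon^3$, the projection of Eq. (C4) on $\mathbf u$ is Eq. (14), up to a smooth $O(\epsilon^2)$ remainder.

*Counting.* A nonzero solution of Eq. (14) requires $\big|\zeta+\beta|V|^2\big|=|\eta|$. This is impossible for ${\rm Im}\,\zeta>|\eta|$. For $|\zeta|<|\eta|$ it is a quadratic equation in $|V|^2$ with exactly one positive root, which gives Eq. (17).

The Jacobian determinant of Eq. (14) is $\big|\zeta+2\beta|V|^2\big|^2-|\eta+\beta V^2|^2$. At $V=0$ it equals $|\zeta|^2-|\eta|^2\ne0$. At a nonzero solution, Eq. (14) gives

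$$
\eta+\beta V^2=-\zeta\,V/V^*,\tag{C5}
$$

so the determinant equals $4|V|^2(w+|\beta|^2|V|^2)>0$.

All solutions are nondegenerate, and each continues to exactly one steady state. As $V$ is bounded, there are no others. The operation $\mathcal S$ sends $V\to-V$, so it fixes the first state and exchanges the other two.

## Appendix D: Stability

*Linearization.* Perturb one of these states by

$$
\delta\mathbf b=\boldsymbol\xi_+e^{\Lambda t+i\mathbf q\cdot\mathbf r}+\boldsymbol\xi_-e^{\Lambda^*t-i\mathbf q\cdot\mathbf r},\qquad \Lambda=\sigma+i\omega,\quad\sigma\ge-\gamma,
$$

with corresponding perturbations of $n$. Let $|\boldsymbol\xi|^2=|\boldsymbol\xi_+|^2+|\boldsymbol\xi_-|^2$.

The first of Eqs. (1) bounds the field perturbation independently of $\mathbf q$:

$$
|\delta\mathbf R|\le C[(1+|\Lambda|)|\boldsymbol\xi|+\epsilon|\delta n|].
$$

The inverse of $\Lambda+2\gamma-i[W,\cdot\,]$ has norm at most $C/(1+|\Lambda|)$. Linearizing Eq. (C3) thus gives $|\delta m|\le C(\epsilon^3|\boldsymbol\xi|+\epsilon^2|\delta n|)$. Since $|\delta n|\le C\epsilon|\boldsymbol\xi|+|\delta m|$, we obtain $|\delta m|\le C\epsilon^3|\boldsymbol\xi|$.

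In particular, a nonzero mode has $\boldsymbol\xi\ne0$, and we normalize it to $|\boldsymbol\xi|=1$. Equation (C2) becomes

$$
(\pm\omega-i\sigma)Z^{-1}\boldsymbol\xi_\pm=(M_{\pm\mathbf q}+P+A)\boldsymbol\xi_\pm+B\boldsymbol\xi_\mp^*+O(\epsilon^4),\tag{D1}
$$

uniformly in $\mathbf q$ and $\Lambda$. Here $A$ and $B$ are the derivatives of $\mathcal N$ with respect to $\mathbf b$ and $\mathbf b^*$. On each site,

$$
\begin{aligned}
A\boldsymbol\xi&=|\mathbf b|^2D\boldsymbol\xi+(\mathbf b^\dagger D\boldsymbol\xi)\mathbf b+(\mathbf b^\dagger\boldsymbol\xi)D\mathbf b+(\mathbf b^\dagger D\mathbf b)\boldsymbol\xi,\\
B\boldsymbol\xi^*&=(\boldsymbol\xi^\dagger\mathbf b)D\mathbf b+(\boldsymbol\xi^\dagger D\mathbf b)\mathbf b .
\end{aligned}\tag{D2}
$$

The terms containing $W$ contribute only real parts to $\boldsymbol\xi^\dagger A\boldsymbol\xi$, so that

$$
{\rm Im}\,\boldsymbol\xi^\dagger A\boldsymbol\xi=2\gamma\sum_j\big(|\mathbf b_j|^2|\boldsymbol\xi_j|^2+|\mathbf b_j^\dagger\boldsymbol\xi_j|^2\big).\tag{D3}
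$$

The vectors $\mathbf u_j$ and $\mathbf v_j$ are linearly independent on each sublattice. Hence $|\mathbf b_j|\ge c\epsilon$, and ${\rm Im}A\ge c\epsilon^2$.

*Stability criterion.* We show that the state is stable if

$$
|\eta+\beta V^2|<{\rm Im}(\zeta+2\beta|V|^2).\tag{D4}
$$

For $V=0$ this is the hypothesis of Result 1(a). For the broken states it is Eq. (18), by Eq. (C5).

Suppose that stability fails. Then there is a sequence $\epsilon\to0$ of modes with $\liminf\sigma/\epsilon^2\ge0$. By exchanging $\boldsymbol\xi_+$ and $\boldsymbol\xi_-$, we may assume $\omega\ge0$.

Multiply Eq. (D1) by $\boldsymbol\xi_\pm^\dagger$. Adding the imaginary parts of the two equations, and using ${\rm Im}M_{\mathbf q}\ge0$ and $Z^{-1}\ge1$, gives $\sigma\le C\epsilon^2$. Thus $\sigma=O(\epsilon^2)$. After passing to a subsequence, one of two cases holds.

(i) *The ratio $(q^2+\omega)/\epsilon^2$ diverges.* In the $\boldsymbol\xi_-$ equation, add the real part to $\tau$ times the imaginary part. Equation (12) gives

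$$
(cq^2+\omega)|\boldsymbol\xi_-|^2\le C\epsilon^2,
$$

so $\boldsymbol\xi_-\to0$. The imaginary part of the $\boldsymbol\xi_+$ equation then yields

$$
-\sigma\,\boldsymbol\xi_+^\dagger Z^{-1}\boldsymbol\xi_+\ge c\epsilon^2-o(\epsilon^2).
$$

This contradicts $\liminf\sigma/\epsilon^2\ge0$.

(ii) *The ratio $(q^2+\omega)/\epsilon^2$ is bounded.* Then $\mathbf q\to0$, and Eq. (D1) gives $M_0\boldsymbol\xi_\pm\to0$. Along a subsequence, $\boldsymbol\xi_\pm\to X_\pm\mathbf u$, with $X_\pm$ not both zero. Differentiating the reduced equation of Appendix C gives

$$
\epsilon^{-2}\mathbf u^T(P+A)\mathbf u\to\zeta+2\beta|V|^2,\qquad \epsilon^{-2}\mathbf u^TB\mathbf u\to\eta+\beta V^2 .
$$

Add the imaginary parts of the two equations, drop the nonnegative terms containing ${\rm Im}M_{\pm\mathbf q}$, and divide by $\epsilon^2$. In the limit,

$$
0\ \ge\ {\rm Im}(\zeta+2\beta|V|^2)\,(|X_+|^2+|X_-|^2)-2\,|\eta+\beta V^2|\,|X_+||X_-| .
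$$

This contradicts Eq. (D4).

The argument is unchanged if $\zeta$ varies in a compact set along the sequence, which gives the stated uniformity.

*Instability of the symmetric state.* Take $V=0$ and $\mathbf q=0$, and put $L=|\mathbf u|^2\Lambda/\epsilon^2$. Eliminating $\delta m$ and the components orthogonal to $\mathbf u$ leaves a characteristic equation that is analytic in $L$:

$$
(L+{\rm Im}\,\zeta)^2+({\rm Re}\,\zeta)^2-|\eta|^2=O(\epsilon^2).
$$

For $|\zeta|<|\eta|$, the limiting equation has a simple positive root, which persists at small $\epsilon$. This completes the proof of Result 1.

## Appendix E: Uniqueness above two thirds of a wavelength

Suppose that Result 2 fails. Then there is a sequence $\mathcal R\to0$, along which $W$ and $\upsilon$ converge, with two distinct steady states $\mathbf b$ and $\tilde{\mathbf b}$. By Eq. (C1), $\varrho=\max(|\mathbf b|,|\tilde{\mathbf b}|)\to0$. The coherences differ, since they determine the populations.

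Let $\boldsymbol\xi=(\mathbf b-\tilde{\mathbf b})/|\mathbf b-\tilde{\mathbf b}|$, which we may assume converges. Subtracting the two steady-state equations gives

$$
(W+\mathcal H_0+i\upsilon)\boldsymbol\xi+\int_0^1(A\boldsymbol\xi+B\boldsymbol\xi^*)\,dt=O(\varrho^4).\tag{E1}
$$

Here $\mathcal H_0$ is the interaction matrix of the supercell, and $A$ and $B$ are evaluated at $\mathbf b(t)=\tilde{\mathbf b}+t(\mathbf b-\tilde{\mathbf b})$.

The limit of $\boldsymbol\xi$ is a null vector of the linear part. Each of its Bloch components is therefore annihilated by ${\rm Im}\,\mathcal H(\mathbf q)$.

Every $\mathbf q$ lies within a distance $|\mathbf K|<k$ of a reciprocal lattice vector. By Eq. (5), ${\rm Im}F(\mathbf p)$ is positive definite for $0<p<k$, and the kernel of ${\rm Im}F(0)$ is spanned by $\hat{\mathbf e}_x$. The limit of $\boldsymbol\xi$ is thus uniform and out of plane. The limiting level shifts must then satisfy $W_j\hat{\mathbf e}_x=-\delta_\Gamma\hat{\mathbf e}_x$ on every site.

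Equation (D2) now gives

$$
|\boldsymbol\xi^\dagger B\boldsymbol\xi^*|\le2\sqrt{\delta_\Gamma^2+\gamma^2}\,\sum_j|\mathbf b_j(t)^\dagger\boldsymbol\xi_j|^2+o(\varrho^2).
$$

Multiply Eq. (E1) by $\boldsymbol\xi^\dagger$ and take the imaginary part. Using Eq. (D3) and $|\mathbf b_j^\dagger\boldsymbol\xi_j|\le|\mathbf b_j||\boldsymbol\xi_j|$, we obtain

$$
0\ \ge\ \frac{4\gamma-2\sqrt{\delta_\Gamma^2+\gamma^2}}{N_c}\int_0^1|\mathbf b(t)|^2dt-o(\varrho^2),
$$

where $N_c$ is the number of atoms in the supercell. The integral is at least $\varrho^2/6$, and the prefactor is positive by Eq. (A4). This contradiction proves Result 2.
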